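# A computer-free proof that there is no (120, 35, 10) difference set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajiura and Matsumoto proved that no group of order 120 contains a $(120,35,10)$ difference set. Their proof combines results of Turyn and Becker with exhaustive computer searches. We give a short proof by hand for all groups of order 120. One congruence modulo 4 for rational orthogonal matrices excludes every group with a noncyclic Sylow 2-subgroup, including all the nonsolvable ones. Cyclotomic arithmetic excludes the remaining groups $C_{15}\rtimes C_8$.

## 1. Introduction

A $(v,k,\lambda)$ *difference set* is a $k$-subset $D$ of a group $G$ of order $v$ such that every $g\ne1$ equals $d_1d_2^{-1}$ for exactly $\lambda$ pairs $d_1,d_2\in D$. (For the convention $d_1^{-1}d_2$, replace $D$ by $D^{-1}$.)

**Theorem.** *No group of order 120 contains a $(120,35,10)$ difference set.*

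The relation $k(k-1)=119\lambda$ leaves only the complementary sizes 35 and 85 for a nontrivial difference set. So every difference set in a group of order 120 is trivial.

### Previous work

Bruck [2] introduced difference sets in arbitrary finite groups. The only previous proof of the theorem that I know has three parts.

- Turyn [7] excluded the three abelian groups.
- Becker [1], in a 29-page paper that includes a computer search, excluded 38 further solvable groups.
- Kajiura and Matsumoto [3] excluded the last three solvable groups, together with $S_5$, $C_2\times A_5$ and $\mathrm{SL}(2,5)$. They ran a separate exhaustive search for each group. These took hours of computer time and passed through up to 5104 classes of partial solutions.

### What is new

The theorem is that of [3]; the proof is new. It uses no computer, no list of the 47 groups of order 120, and no result from [1], [3] or [7].

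Section 2 gives a new obstruction that excludes, all at once, the 41 groups with a noncyclic Sylow 2-subgroup. Sections 3 and 4 reduce the cyclic case to a single group. Section 5 excludes that group using the $2\times2$ minors of a $4\times4$ unitary matrix.

Several techniques are borrowed. Passing to quotients goes back to Bruck [2], and the use of primes fixed by complex conjugation to Turyn [7]. The invariant behind Lemma 1 is Zassenhaus's form of the spinor norm [8], although no spinor theory is needed. The divisibility step in Lemma 4(b) is a case of Ma's lemma [5]. Splitting $D$ along cosets and comparing valuations is in the spirit of Leung, Ma and Wong [4] and Schmidt [6].

### Notation and standard facts

Identify a subset of $G$ with its sum in $\mathbb Z[G]$, and let $*$ be the linear extension of $g\mapsto g^{-1}$. Throughout, we assume for a contradiction that $|G|=120$, $|D|=35$ and
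$$DD^*=25+10G.\tag{1}$$
Put $\xi=e^{2\pi i/15}$, $\omega=\xi^5$ and $\zeta=\xi^3$. We use the following textbook facts.

**(F1)** A noncyclic group of order 8 maps onto $C_2\times C_2$. A cyclic Sylow 2-subgroup has a normal complement (Burnside). Every group of order 15 is cyclic.

**(F2)** If $K$ is a rational skew-symmetric $n\times n$ matrix, then for some $C\in\mathrm{GL}_n(\mathbb Z)$ the matrix $CKC^{\mathsf T}$ is a direct sum of zero blocks and blocks $\begin{pmatrix}0&s\\-s&0\end{pmatrix}$.

**(F3)** If $\begin{pmatrix}P&Q\\Q'&P'\end{pmatrix}$ is unitary, with $2\times2$ blocks and determinant $\varepsilon$, then $\det P'=\varepsilon\,\overline{\det P}$ and $\det Q'=\varepsilon\,\overline{\det Q}$. This is Jacobi's identity for complementary minors.

**(F4)** In the principal ideal domain $\mathbb Z[\omega]$, both 2 and 5 are prime, and the norms $|a|^2\le9$ are $0,1,3,4,7,9$. In $\mathbb Z[\zeta]$, both 2 and $1-\zeta$ are prime, and $(5)=(1-\zeta)^4$. In $\mathbb Z[\xi]$, the element $1-\zeta$ is still prime, with residue field $\mathbb F_5(\omega)=\mathbb F_{25}$. For integers $f_c$, an integer $m$ divides $\sum_{c=0}^4f_c\zeta^c$ exactly when the $f_c$ are all congruent modulo $m$.

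## 2. Noncyclic Sylow 2-subgroups

In this section $J$ is the all-ones matrix and $\mathbf 1$ is the all-ones column. Congruences are taken in the ring of rationals with odd denominator.

**Lemma 1.** *No $15\times15$ orthogonal matrix with entries in $\Lambda=\mathbb Z[1/5]$ is congruent to $I+2J$ modulo 4.*

*Proof.* Suppose there is one, and negate its first row to obtain an orthogonal matrix $U$. Then $Y=(I+U)/2$ has entries in $\Lambda$. With blocks of sizes 1 and 14,
$$Y\equiv\begin{pmatrix}1&\mathbf 1^{\mathsf T}\\ \mathbf 1&J-I\end{pmatrix},\qquad\text{so}\qquad Y\begin{pmatrix}1&\mathbf 1^{\mathsf T}\\ \mathbf 1&I\end{pmatrix}\equiv I\pmod 2.$$
Thus $\det Y$ is odd, and we know $Y^{-1}$ modulo 2. Orthogonality of $U$ gives $Y+Y^{\mathsf T}=2YY^{\mathsf T}$, so $Y^{-1}=I+K$ with $K$ skew-symmetric. Hence $\det Y>0$, and
$$Y^{-1}=\begin{pmatrix}1&b^{\mathsf T}\\-b&I+2K_0\end{pmatrix},$$
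where $b$ has 14 odd entries and $K_0$ is skew-symmetric with odd denominators. Therefore
$$\begin{aligned}\det Y^{-1}&=\det(I+2K_0)\,\bigl(1+b^{\mathsf T}(I+2K_0)^{-1}b\bigr)\\&\equiv(1+2\operatorname{tr}K_0)(1+b^{\mathsf T}b-2b^{\mathsf T}K_0b)=1+b^{\mathsf T}b\equiv3\pmod4.\end{aligned}$$

On the other hand, let $L=\Lambda^{15}$. Since $YL\subseteq L$, we have $\det Y=5^km$, where $k\in\mathbb Z$ and $m=[L:YL]=[(I+K)L:L]$. As $(I+K)L$ contains $L$, it equals $L+KL$. By (F2), the group $(L+KL)/L$ is a direct sum of groups $\bigl((\Lambda+s\Lambda)/\Lambda\bigr)^2$. So $m$ is an odd square and $\det Y\equiv1\pmod4$, a contradiction. ∎

**Proposition 2.** *The Sylow 2-subgroups of $G$ are cyclic.*

*Proof.* Suppose a Sylow 2-subgroup $H$ is not cyclic. Let $\chi_0=1,\chi_1,\chi_2,\chi_3:H\to\{\pm1\}$ be the characters of a quotient $C_2\times C_2$. Write $G=Hg_1\cup\dots\cup Hg_{15}$ and define $15\times15$ integer matrices by
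$$M_\ell(i,j)=\sum_{h\in H,\ g_i^{-1}hg_j\in D}\chi_\ell(h).$$
The $(i,k)$ entry of $M_\ell M_\ell^{\mathsf T}$ is the sum, over $h\in H$, of $\chi_\ell(h)$ times the coefficient of $g_i^{-1}hg_k$ in $DD^*$. So (1) gives
$$M_0M_0^{\mathsf T}=25I+80J,\qquad M_\ell M_\ell^{\mathsf T}=25I\quad(\ell=1,2,3).$$
All row and column sums of $M_0$ are 35. It follows that
$$U_0=(M_0-2J)/5,\qquad U_\ell=M_\ell/5\quad(\ell=1,2,3)$$
are orthogonal matrices over $\mathbb Z[1/5]$, and that $U_0^{\mathsf T}J=J$.

These four matrices are congruent modulo 2, so $U_0^{\mathsf T}U_\ell=I+2X_\ell$ with $X_\ell$ over $\mathbb Z[1/5]$. Since $\sum_\ell\chi_\ell(h)\in\{0,4\}$, we have
$$U_0+U_1+U_2+U_3\equiv2J\pmod4.$$
Multiplying by $U_0^{\mathsf T}$ gives $2(X_1+X_2+X_3)\equiv2J\pmod 4$. Hence
$$(U_0^{\mathsf T}U_1)(U_0^{\mathsf T}U_2)(U_0^{\mathsf T}U_3)\equiv I+2(X_1+X_2+X_3)\equiv I+2J\pmod4.$$
This contradicts Lemma 1. ∎

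## 3. The quotients of orders 6 and 30

By Proposition 2 and (F1), $G=N\rtimes\langle z\rangle$, where $N=\langle x\rangle\times\langle y\rangle$ and $x,y,z$ have orders $5,3,8$. Let $\sigma(g)=zgz^{-1}$ for $g\in N$. Note that $z^2$ commutes with $y$ and that $z^4$ is central.

We always have the quotient $G/\langle x,z^2\rangle$ of order 6. If $z^2$ commutes with $x$, we also have the quotient $G/\langle z^2\rangle$ of order 30. In either quotient, write the image of $D$ as $Y_0+Y_1z$, with $Y_0,Y_1$ in the group ring of the image $N'$ of $N$.

**Lemma 3.** *For every nontrivial character $\chi$ of $N'$, the numbers $a=\chi(Y_0)$ and $b=\chi(Y_1)$ are divisible by 5 and are not both zero.*

*Proof.* Let $\sigma(g)=g^k$ on $N$, and let $\rho$ be the automorphism $\xi\mapsto\xi^{-k}$ of $\mathbb Q(\xi)$. The coefficients of $1$ and $z$ in the image of (1) give
$$a\bar a+b\bar b=25,\qquad a\rho(b)+b\rho(a)=0.$$
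So $a$ and $b$ are not both zero. Let $\nu$ be the valuation at $1-\zeta$. It is Galois invariant, and $\nu(5)=4$.

Suppose $\min(\nu(a),\nu(b))<4$. The first equation forces $\nu(a)=\nu(b)$. Let $c\in\mathbb F_{25}^\times$ be the residue of $a/b$. Complex conjugation acts on $\mathbb F_{25}$ as the fifth power, so the equations give $c^6=-1$ and $\rho(c)=-c$. Since $\rho(c)\in\{c,c^5\}$, we get $c^5=-c$. Then $c^2=1$, so $c^5=c$, a contradiction. ∎

Write $c_0+c_1y+c_2y^2$ as $(c_0,c_1,c_2)$.

**Lemma 4.**

*(a) After replacing $D$ by a translate $Dg$, its image in the quotient of order 6 is $(10,5,5)+(5,5,5)z$.*

*(b) The element $z^2$ does not commute with $x$.*

*Proof.* (a) The coefficient sums of $Y_0$ and $Y_1$ add up to 35 and, by (1), differ by 5. So they are 20 and 15. By Lemma 3 and Fourier inversion on $\langle y\rangle$, all six coefficients are multiples of 5, say $5c_i$. We have $\sum c_i=7$, and (1) gives $25\sum c_i^2=25+200$. Thus $\sum(c_i-1)^2=1$, and the $c_i$ are $2,1,1,1,1,1$.

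(b) Otherwise, use the quotient of order 30, where the coefficients of $Y_0,Y_1$ lie in $\{0,\dots,4\}$. Write $Y_j=\sum_tY_{jt}(x)y^t$. By Lemma 3 and Fourier inversion on $\langle y\rangle$, each $Y_{jt}(\zeta)$ is divisible by 5. So the five coefficients of $Y_{jt}$ are congruent modulo 5, and hence equal. Then $\chi(Y_0)=\chi(Y_1)=0$ whenever $\chi(x)=\zeta$, contrary to Lemma 3. ∎

By (b), after replacing $z$ by $z^{-1}$ if necessary, we have $\sigma(x)=x^2$. We then normalize $D$ as in (a).

## 4. The quotients of orders 12 and 24

Write $D=\sum_{j=0}^7D_jz^j$ with $D_j\subseteq N$. For $j=0,1,2,3$ put
$$E_j=D_j+D_{j+4},\qquad W_j=D_j-D_{j+4}.$$
Regard these as polynomials in $x,y$, and let $R_j=E_j(1,y)$.

**Lemma 5.** *We have $\sigma(y)=y^{-1}$. After applying an automorphism of $G$ to $D$, one of the following holds.*

| Type | $\{R_0,R_2\}$ | $\{R_1,R_3\}$ |
|---|---|---|
| I | $(6,1,3),\ (4,4,2)$ | $(4,3,3),\ (1,2,2)$ |
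| II | $(6,4,2),\ (4,1,3)$ | $(4,3,2),\ (1,2,3)$, up to a common permutation |

*Proof.* We work in $G/\langle x\rangle$, where $z^2$ is central.

*Step 1: set $z^2=-1$.* Let $A=R_0-R_2$ and $B=R_1-R_3$. Then (1) becomes
$$AA^*+BB^*=25,\qquad B\sigma(A^*)=A\sigma(B^*).\tag2$$
By Lemma 4(a), $R_0+R_2=(10,5,5)$ and $R_1+R_3=(5,5,5)$. So the first coefficient of $A$ is even, and the other five coefficients of $A$ and $B$ are odd. The six squares add up to 25. Reducing modulo 8 shows that the even square is 4, so the odd ones are $9,9,1,1,1$.

Also $A(1)^2+B(1)^2=25$ with $A(1)$ even, so $(|A(1)|,|B(1)|)$ is $(0,5)$ or $(4,3)$. Up to sign and order, $B$ is therefore one of
$$(3,1,1),\quad(3,1,-1),\quad(3,3,-1),\quad(1,1,1).$$

*Step 2: set $z^4=-1$.* We exclude the last two possibilities. For $\theta\in\{1,\omega\}$, let $w_j=W_j(1,\theta)$. The coefficients of $1$ and $z$ in (1) give
$$\sum_j|w_j|^2=25,\qquad w_1\tilde w_0+w_2\tilde w_1+w_3\tilde w_2-w_0\tilde w_3=0.\tag3$$
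Here $\tilde w=\bar w$ if $\sigma(y)=y$, and $\tilde w=w$ otherwise.

First take $\theta=1$. Since $4\mid A(1)$, the integers $w_0,w_2$ are even, while $w_1\pm w_3$ are odd. By (3),
$$w_0(w_1-w_3)=-w_2(w_1+w_3).$$
So $w_0$ and $w_2$ are divisible by the same powers of 2. As $w_0^2+w_2^2\le25$, either both vanish or $|w_0|=|w_2|=2$. The latter would give $w_1w_3=0$ and $w_1^2+w_3^2=17$, which is impossible. Hence $w_0=w_2=0$.

Now take $\theta=\omega$. By what we just proved, $1-\omega$ divides $w_0$ and $w_2$. Suppose $B$ is one of the last two triples. Then each of $R_1,R_3=((5,5,5)\pm B)/2$ has three coefficients of equal parity, so 2 divides $w_1$ and $w_3$. Hence
$$\bigl(|w_0|^2+|w_2|^2,\ |w_1|^2+|w_3|^2\bigr)=(9,16)\text{ or }(21,4).$$
In the first case exactly one of $w_0,w_2$ vanishes, by (F4), and (3) gives $|w_1|^2=|w_3|^2=8$. In the second case exactly one of $w_1,w_3$ vanishes, and (3) gives $|w_0|^2=|w_2|^2=21/2$. Neither 8 nor $21/2$ is a norm from $\mathbb Z[\omega]$.

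*Step 3.* Up to signs, the order of the entries of $B$, and the order of the last two entries of $A$, Step 1 now leaves
$$A=(2,-3,1),\ B=(3,1,1)\qquad\text{or}\qquad A=(2,3,-1),\ B=(3,1,-1).$$
So $|A(\omega)B(\omega)|^2$ is $21\cdot4$ or $13\cdot12$, and neither is a square. If $\sigma(y)=y$, then (2) would make $B(\omega)\overline{A(\omega)}$ real, hence a rational integer. Therefore $\sigma(y)=y^{-1}$.

The automorphism that inverts $y$ and fixes $x,z$ swaps the last two entries of $A$. Conjugation by $y$ fixes $A$ and shifts $B$ cyclically. Using these two automorphisms we obtain the table. ∎

## 5. The last group

We now know that $\sigma(g)=g^2$ for all $g\in N$. The image of $D$ in $G/\langle z^4\rangle$ is $\sum_{j=0}^3E_jz^j$. Its coefficients lie in $\{0,1,2\}$. Their sum is 35, and by (1) the sum of their squares is 45. So
$$\text{exactly five coefficients of }E_0,\dots,E_3\text{ are equal to }2.\tag4$$

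### 5.1 Two minors

Write $\sigma$ also for the field automorphism $\xi\mapsto\xi^2$. It sends $\omega$ to $\bar\omega$ and $\sqrt5$ to $-\sqrt5$, and its fixed field is $\mathbb Q(\sqrt{-15})$. Its square $\tau$ fixes $\omega$, inverts $\zeta$, and has fixed field $\mathbb Q(\omega,\sqrt5)$.

For $\theta\in\{1,\omega\}$, put $a_j=E_j(\zeta,\theta)$, with indices modulo 4. For $j=0,1$ define
$$P_j=\begin{pmatrix}a_j&a_{j+2}\\ \tau(a_{j+2})&\tau(a_j)\end{pmatrix},\qquad\delta_j=\det P_j.$$
On complex matrices, $*$ denotes the conjugate transpose.

**Lemma 6.** *There is an $r\in\{0,1\}$, the same for both values of $\theta$, such that $\delta_r=5q$ and $\delta_{1-r}=5\sqrt5\,p$ with $p,q\in\mathbb Z[\theta]$. Moreover,*
$$T:=\operatorname{tr}P_rP_r^*=25+|q|^2-5|p|^2,\qquad|q|+\sqrt5\,|p|\le5.\tag5$$

*Proof.* Let $M=(\sigma^i(a_{k-i}))_{i,k\in\mathbb Z/4}$. This is the image of $D$ in the unitary representation of $G/\langle z^4\rangle$ induced from the character $x\mapsto\zeta$, $y\mapsto\theta$ of $N$. By (1), $MM^*=25I$.

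Applying $\sigma$ shifts the rows and columns of $M$ simultaneously. So $\det M$ is an algebraic integer of $\mathbb Q(\sqrt{-15})$, of absolute value $5^4$. In that field 5 ramifies and the units are $\pm1$. Hence $\det M=5^4\varepsilon$ with $\varepsilon=\pm1$. The matrices for $\theta=1$ and $\theta=\omega$ are congruent modulo $1-\omega$, so they have the same $\varepsilon$.

Order the rows and columns as $0,2,1,3$. Then
$$M=\begin{pmatrix}P_0&P_1\\Q'&P'\end{pmatrix},\qquad\det P'=\sigma(\delta_0),\qquad\det Q'=-\sigma(\delta_1).$$
By (F3), $\sigma(\delta_0)=\varepsilon\bar\delta_0$ and $\sigma(\delta_1)=-\varepsilon\bar\delta_1$. Each $\delta_j$ is fixed by $\tau$, so it lies in $\mathbb Q(\theta)+\sqrt5\,\mathbb Q(\theta)$. On the first summand $\sigma$ is complex conjugation, and on the second it is minus complex conjugation. Define $r$ by $\varepsilon=(-1)^r$. Then
$$\delta_r=\alpha,\qquad\delta_{1-r}=\sqrt5\,\beta,\qquad\alpha,\beta\in\mathbb Q(\theta).$$
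Both $\alpha$ and $5\beta^2$ are integral and 5 is prime in $\mathbb Z[\theta]$, so $\alpha,\beta\in\mathbb Z[\theta]$.

From $P_0P_0^*+P_1P_1^*=25I$ we obtain
$$5|\beta|^2=\det(25I-P_rP_r^*)=625-25T+|\alpha|^2.$$
Thus the algebraic integer $T$ is rational, so $T\in\mathbb Z$. The equation now shows that $5\mid\alpha$, and then that $5\mid\beta$. Putting $\alpha=5q$ and $\beta=5p$ gives the formula for $T$.

Finally, $2|\det P|\le\operatorname{tr}PP^*$ for every $2\times2$ matrix $P$. So $2|\delta_0|+2|\delta_1|\le50$, which is the stated inequality. ∎

From now on $p,q,T$ refer to $\theta=\omega$, and $p_1,q_1\in\mathbb Z$ are the values of $p,q$ for $\theta=1$. Reducing the minors modulo $1-\omega$ gives $p\equiv p_1$ and $q\equiv q_1\pmod{1-\omega}$. Since $(5-\sqrt5)^2<8$, it follows from (5) that
$$|p_1|=1\ \Longrightarrow\ p\neq0\ \Longrightarrow\ |q|^2\le7\text{ and }T\le27.\tag6$$

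### 5.2 Columns

Let $E,E'$ be $E_r,E_{r+2}$, in either order. View each as a $3\times5$ array, with the coefficient of $y^tx^c$ in row $t$ and column $c$. The row sums are given by Lemma 5.

**The case $\theta=1$.** Put $u=|E(\zeta,1)|^2$ and $u'=|E'(\zeta,1)|^2$. On $\mathbb Q(\zeta)$, $\tau$ is complex conjugation. So Lemma 6 says that $u-u'=\pm5q_1$ and $2(u+u')=25+q_1^2-5p_1^2$. Thus
$$\{u,u'\}=\left\{\tfrac14\bigl((5\pm q_1)^2-5p_1^2\bigr)\right\}.$$
These numbers are rational algebraic integers, so $p_1+q_1$ is odd. By the inequality in (5), only the following remain.

| $(\lvert p_1\rvert,\lvert q_1\rvert)$ | $(0,1)$ | $(1,0)$ | $(0,3)$ | $(1,2)$ | $(0,5)$ |
|---|---|---|---|---|---|
| $\{u,u'\}$ | $9,4$ | $5,5$ | $16,1$ | $11,1$ | $25,0$ |

If $E$ has column sums $f_c$ and total $s$, Parseval's identity gives
$$5\sum_cf_c^2=s^2+4u,\qquad\text{so}\quad u\equiv s^2\pmod5.\tag7$$
If $u=16$ or $u=25$, then (F4) shows that $\sqrt u$ divides $E(\zeta,1)$, so the $f_c$ are congruent modulo $\sqrt u$. If $u=0$, the $f_c$ are equal. The same statements hold for $E'$.

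**The case $\theta=\omega$.** The *value* of a column $(n_0,n_1,n_2)$ is $n_0+n_1\omega+n_2\omega^2$. Since the entries lie in $\{0,1,2\}$, the possible values are:

| column sum | 0 or 6 | 1 | 5 | 2 | 4 |
|---|---|---|---|---|---|
| value | $0$ | $\omega^t$ | $-\omega^t$ | $2\omega^t$ or $-\omega^t$ | $-2\omega^t$ or $\omega^t$ |

Let $e_c,e'_c$ be the column values of $E,E'$, and put $h=\sum e_c$ and $h'=\sum e'_c$. Both $T$ and
$$\pm5q=E(\zeta,\omega)E(\zeta^{-1},\omega)-E'(\zeta,\omega)E'(\zeta^{-1},\omega)$$
lie in $\mathbb Q(\omega)$, so they are unchanged when $\zeta$ is replaced by $\zeta^k$ for $k=1,\dots,4$. Summing over $k$ and using orthogonality of the characters of $\langle x\rangle$ gives
$$5\sum_c\bigl(|e_c|^2+|e'_c|^2\bigr)=2T+|h|^2+|h'|^2,\tag8$$
$$\pm4q=\sum_ce_c^2-\sum_c(e'_c)^2-\frac{h^2-(h')^2}5.\tag9$$
By (5) and (8),
$$|q|^2\equiv2\bigl(|h|^2+|h'|^2\bigr)\pmod5.\tag{10}$$

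We order $E,E'$ as their row sums are listed in Lemma 5. This gives the following data; the entries left blank are not needed.

| | totals of $E,E'$ | $h,\ h'$ | $\lvert h\rvert^2+\lvert h'\rvert^2$ |
|---|---|---|---|
| I, $r=0$ | $10,10$ | $3-2\omega,\ 2+2\omega$ | 23 |
| I, $r=1$ | $10,5$ | $1,\ -1$ | 2 |
| II, $r=0$ | $12,8$ | | |
| II, $r=1$ | $9,6$ | $h'=-h$, $\lvert h\rvert^2=3$ | 6 |

### 5.3 The contradiction

**Case 1: $\{u,u'\}=\{9,4\}$.** Take $\theta=1$. Since $p_1=0$, we have $|a_{r+1}|^2=|a_{r+3}|^2$. As $\sum_j|a_j|^2=25$, both equal 6. But 2 is prime in $\mathbb Z[\zeta]$, so $2\mid a\bar a$ implies $4\mid a\bar a$. This is a contradiction.

**Case 2: $u=u'=5$.** By (7) the type is I, so (10) gives $|q|^2\equiv\pm1\pmod5$. Since $q_1=0$, we have $3\mid|q|^2$, and (6) gives $|q|^2\le7$. So $|q|^2=6$, contrary to (F4).

**Case 3: $\{u,u'\}=\{16,1\}$ or $\{11,1\}$.** By (7) the type is II and $r=1$. By (10), $|q|^2\equiv2\pmod5$, so $|q|^2\ge7$ by (F4). Then (9) gives
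$$\Bigl|\sum e_c^2\Bigr|+\Bigl|\sum(e'_c)^2\Bigr|\ge4\sqrt7>10.\tag{11}$$

Five nonnegative integers with sum 6 cannot all be congruent modulo 4, and their squares cannot add up to 16. So $u'\ne16,11$. Hence $u'=1$, and by (7) the column sums of $E'$ are $2,1,1,1,1$. Since $\omega^{2t}=\overline{\omega^t}$, expanding the squares gives $\sum(e'_c)^2=\overline{h'}+2\omega^k$ for some $k$. This has modulus at most $\sqrt3+2<4$. To contradict (11), it remains to show that $|\sum e_c^2|\le6$.

If $u=16$, the column sums of $E$ are congruent modulo 4 and add up to 9. They are therefore $5,1,1,1,1$, and $|\sum e_c^2|\le5$.

If $u=11$, the column sums add up to 9 and their squares to 25, so they are $4,2,2,1,0$. Here $T\le27$ by (6), and $\sum|e'_c|^2\ge5$. So (8) gives $\sum|e_c|^2\le7$. Each nonzero $e_c$ is an integer times a cube root of unity. These roots are not all the same, since $|h|^2=3$ is not a square. So two of the nonzero $e_c^2$ meet at an angle of $120^\circ$, and their sum is no longer than the longer of the two. Hence $|\sum e_c^2|\le7-1=6$.

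**Case 4: $\{u,u'\}=\{25,0\}$.** By (7) the type is I. One array has equal column sums. The other has column sums that are congruent modulo 5 and satisfy (7), so they are $6,1,1,1,1$ or $5,0,0,0,0$. A column $(2,2,2)$ cannot occur when the row sums are $(6,1,3)$. This leaves three possibilities.

| | row sums of $E$ | column sums of $E$ | row sums of $E'$ | column sums of $E'$ |
|---|---|---|---|---|
| (a) | $(4,3,3)$ | $6,1,1,1,1$ | $(1,2,2)$ | $1,1,1,1,1$ |
| (b) | $(4,3,3)$ | $2,2,2,2,2$ | $(1,2,2)$ | $5,0,0,0,0$ |
| (c) | $(6,1,3)$ | $2,2,2,2,2$ | $(4,4,2)$ | $6,1,1,1,1$ |

The value $e$ of a column with sum 0, 1 or 6 satisfies $e^2=\bar e$. So in (a), equation (9) reads $\pm4q=\bar h-\overline{h'}=2$, which is impossible.

In (b) and (c), suppose $E$ has $m$ entries equal to 2, in rows $t_1,\dots,t_m$, and put $\mu=\sum_i\omega^{t_i}$. A column of $E$ with no entry 2 has $e^2=-\bar e$. A column with a 2 in row $t$ has $e^2=-\bar e+6\,\overline{\omega^t}$. Hence
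$$\sum|e_c|^2=5+3m,\qquad\sum e_c^2=6\bar\mu-\bar h.$$
Equations (8) and (9) become
$$\begin{aligned}\text{(b)}\qquad&5(6+3m)=2T+2,&&\pm4q=6\bar\mu-2,\\ \text{(c)}\qquad&5(9+3m)=2T+23,&&\pm4q=6\bar\mu-6+4\omega.\end{aligned}$$
In both cases $m$ is even and $\mu\equiv1\pmod2$. In particular $m\ne0$. The array $E'$ has at least two entries equal to 2, so $m\le3$ by (4). Thus $m=2$, and $\mu\equiv1\pmod 2$ forces $\{t_1,t_2\}=\{1,2\}$.

Row 0 of $E$ therefore vanishes in those two columns and has entries at most 1 in the other three. Its sum is at most 3, but it must be 4 or 6.

Every case is impossible, and the theorem is proved. ∎

**Remark.** The searches in [3] rest on a general pushout theorem [3, Theorem 3.2], which we have not used. It too has a brief proof. In the terminology of [3], a function $g$ on $X$ is equi-distributed with parameter $\lambda$ when $g(x)\overline{g(x')}$ has mean $\lambda/|X|$ on each nondiagonal relation. For a quotient $f:X\to Y$, the condition $f(x)=f(x')$ defines a union of relations, so by regularity all fibres have size $m=|X|/|Y|$. The preimage of a nondiagonal relation of $Y$ is a union of nondiagonal relations of $X$, and $f\times f$ is $m^2$-to-one. So the corresponding mean for $f_*g$ is $m^2\lambda/|X|=m\lambda/|Y|$. Thus $f_*g$ is equi-distributed with parameter $m\lambda$, and it has the same mass as $g$.
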